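\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
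\newcommand{\vp}{\varphi}

\begin{document}
\title[Perimeter bounds up to the boundary]{Perimeter bounds up to the boundary for nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove estimates up to the boundary for the classical perimeter of minimizers of the fractional $s$-perimeter, in every dimension and for every $s\in(0,1)$. On Lipschitz domains, the perimeter of a minimizer is controlled by that of its exterior datum. On convex domains, polyhedra and $C^{1,\alpha}$ domains with $\alpha>s$, it is bounded independently of the datum. The condition $\alpha>s$ is optimal: we construct a $C^{1,s}$ domain and a datum all of whose minimizers have infinite perimeter. We deduce that nonlocal minimal graphs with $BV$ data belong to $BV$ across the boundary, as predicted by Borthagaray, Li and Nochetto. The proofs rely on localized translations and on a formula showing that the nonlocal flux through a hyperplane is nonnegative.
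\end{abstract}

\maketitle

\section{Introduction}
Interfaces governed by long-range interactions appear as limits of nonlocal phase transitions \cite{SV12} and of threshold dynamics driven by jump processes \cite{CS10}. The nonlocal minimal surfaces of Caffarelli, Roquejoffre and Savin \cite{CRS} are their basic equilibria. They minimize an energy of order $s<1$, which is finite on many fractal sets. Finiteness of their area is therefore a regularity property. Cinti, Serra and Valdinoci \cite{CSV} established it in compact subsets of the domain. This paper addresses the question of whether it persists up to the boundary.

We fix $n\ge2$, $s\in(0,1)$ and a bounded open set $\Omega\subset\R^n$. The $s$-perimeter in $\Omega$ of a measurable set $E\subset\R^n$ is
\[
P_s(E;\Omega):=\frac12\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}\frac{|\chi_E(X)-\chi_E(Y)|}{|X-Y|^{n+s}}\,dX\,dY .
\]
The set $E$ is \emph{$s$-minimal} in $\Omega$ if $P_s(E;\Omega)<\infty$ and $P_s(E;\Omega)\le P_s(F;\Omega)$ whenever $F\setminus\Omega=E\setminus\Omega$. If $\Omega$ is Lipschitz, minimizers exist for every \emph{exterior datum} $E\setminus\Omega$ \cite[Theorem 3.2]{CRS}. We write $\Per(E;\cdot)=|D\chi_E|$ for the classical perimeter.

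Adding the estimate of \cite{CSV} over a Whitney decomposition of a Lipschitz domain only gives
\[
\Per\big(E;\{X\in\Omega:\dist(X,\partial\Omega)>\eps\}\big)\lesssim|\log\eps| .
\]
Scaling alone cannot remove the logarithm. The datum acts as a prescribed curvature of the critical size $\dist(X,\partial\Omega)^{-s}$, so it could conceivably create new sheets of $\partial E$ at every scale. The same question arises for nonlocal minimal graphs. Borthagaray, Li and Nochetto expect these to be of bounded variation across the boundary \cite[Section 4]{BLN20}. Regularity of this kind is needed to obtain convergence rates for their finite element method \cite{BLN19}.

We answer both questions. If $E$ is $s$-minimal in $\Omega$ and $\Lambda\supset\overline\Omega$ is open, we prove in Theorem \ref{T:global} that
\begin{align}
\Per(E;\Omega)&\lesssim 1+\Per(E;\Lambda\setminus\overline\Omega), &&\text{if $\Omega$ is Lipschitz},\label{eq:main-lip}\\
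\Per(E;\Omega)&\lesssim 1, &&\text{if $\Omega$ is $C^{1,\alpha}$ with $\alpha>s$}.\label{eq:main-smooth}
\end{align}
The hidden constants do not depend on $E$. Estimate \eqref{eq:main-smooth} requires nothing of the datum beyond measurability, and is also valid on convex domains and Lipschitz polyhedra. Both estimates are sharp. Theorem \ref{T:example} shows that \eqref{eq:main-smooth} fails for $\alpha=s$, and the same construction shows that the linear growth in \eqref{eq:main-lip} cannot be lowered. For graphs over Lipschitz domains, we conclude that the minimizer is $BV$ across the boundary exactly when its datum is $BV$ (Corollary \ref{C:graphs}).

To our knowledge, these are the first global perimeter bounds for general $s$-minimal sets. The boundary theory has centered on stickiness, discovered in \cite{DSV17}. Near smooth boundary points where the datum is constant, $\partial E$ solves an obstacle problem and is of class $C^{1,\frac{1+s}2}$ \cite{CDS}. For graphs over $C^{2,1}$ domains, the trace is of class $C^{1,\gamma}$ near its jump points \cite{DSV26}. These results are finer than ours where they apply, but they are local and need regularity of both the domain and the datum. The class $C^{1,s}$ also appears in \cite{DSV23}, as a threshold for continuity at a boundary point. The mechanism there, an infinite nonlocal curvature of $\partial\Omega$, is also the one behind our example.

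For \eqref{eq:main-lip} we translate $E$ locally in the directions of an interior cone. Such one-sided translations are due to Savar\'e \cite{Savare}, and we implement them by composition with a diffeomorphism, as in \cite{BLN23}. We combine them with the comparison by unions and intersections of \cite{SV13,CSV}. For \eqref{eq:main-smooth} the datum cannot be moved, and the main new tool is a formula for the force transmitted through a surface parallel to $\partial\Omega$. Up to curvature errors, this force is a positive measure of the triples of points, lying above, on and below the surface, whose phases alternate. Both arguments show that alternation is rare, and a telescoping sum converts this fact into a perimeter bound.

Section \ref{S:notation} recalls the interior theory, reduces perimeter bounds to counting dyadic cubes, and constructs a three-point kernel. Section \ref{S:regularity} derives the two energy estimates and proves \eqref{eq:main-lip} and \eqref{eq:main-smooth}. Section \ref{S:optimality} presents the counterexample, and Section \ref{S:graphs} treats graphs.

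\section{Notation and preliminaries}\label{S:notation}
Here we gather the facts about minimizers that we use and set up coordinates near the boundary. Points of $\R^n=\R^{n-1}\times\R$ are written $X=(x,t)$ and $Y=(y,\tau)$. We denote by $\partial E$ the set of points around which every ball meets both $E$ and $E^c$ in positive measure, and let
\[
\cL(A,B):=\int_A\int_B|X-Y|^{-n-s}\,dY\,dX .
\]

\subsection{Nonlocal minimal surfaces}
If $E$ is $s$-minimal in $\Omega$, so is $E^c$, and both are $s$-minimal in every open subset of $\Omega$.

\begin{proposition}[interior estimates]\label{P:interior}
Let $E$ be $s$-minimal in $\Omega\supset B_{2r}(X)$. With constants depending only on $n$ and $s$,
\[
P_s(E;B_r(X))\lesssim r^{n-s},\qquad \Per(E;B_r(X))\lesssim r^{n-1}.
\]
If $X\in\partial E$, then also $|B_r(X)\cap E|\gtrsim r^n$ and $|B_r(X)\setminus E|\gtrsim r^n$.
\end{proposition}

The first bound follows by comparison with $E\setminus B_r(X)$. The second is \cite[Theorem 1.1]{CSV}, and the density bounds are \cite[Theorem 4.1]{CRS}. We also need two standard consequences of minimality; for the second, see \cite{SV13,CSV}.

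\begin{lemma}[variations of minimizers]\label{L:variations}
Let $E$ be $s$-minimal in $\Omega$. For every $\xi\in C^1_c(\Omega;\R^n)$,
\begin{multline}\label{eq:first-variation}
\iint\frac{|\chi_E(X)-\chi_E(Y)|}{|X-Y|^{n+s}}\Big[\dv\xi(X)+\dv\xi(Y)\\
-(n+s)\frac{(X-Y)\cdot(\xi(X)-\xi(Y))}{|X-Y|^2}\Big]dX\,dY=0 .
\end{multline}
Moreover, if $U\subset\Omega$ is open and $F\setminus U=E\setminus U$, then
\begin{equation}\label{eq:minmax}
2\cL(E\setminus F,F\setminus E)\le P_s(F;U)-P_s(E;U).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{eq:first-variation}, change variables in $P_s((I+\eps\xi)(E);\Omega)$ and differentiate at $\eps=0$ by dominated convergence. For \eqref{eq:minmax}, comparison of the integrands gives
\[
P_s(E\cup F;U)+P_s(E\cap F;U)+2\cL(E\setminus F,F\setminus E)=P_s(E;U)+P_s(F;U),
\]
and each of the first two terms is at least $P_s(E;U)$.
\end{proof}

\subsection{Boundary charts}
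Our local estimates refer to the following normalized situations.

\begin{hypothesis}[Lipschitz boundary]\label{H:lip}
The set $E$ is $s$-minimal in $\Omega$, and $\Omega\cap B_R=\{t>\vp(x)\}\cap B_R$. Here $\vp:\R^{n-1}\to\R$ satisfies $\vp(0)=0$ and $|\nabla\vp|\le L$ with $L\ge1$.
\end{hypothesis}

\begin{hypothesis}[H\"older normal]\label{H:smooth}
Hypothesis \ref{H:lip} holds with $L=1$. In addition, $|\nabla\vp|\le\eps_0$ and $[\nabla\vp]_{C^{0,\alpha}(\R^{n-1})}\le1$ for some $\alpha\in(s,1]$.
\end{hypothesis}

The radius $R=R(n,L)$ is so large that the boxes and balls used below lie in $B_{R/10}$, and $\eps_0=\eps_0(n)$ is small. Under these hypotheses, hidden constants and $c>0$ depend only on $n,s,L,\alpha$. We define the depth
\[
\sd(X):=\vp(x)-t .
\]
A \emph{chart} is a bi-Lipschitz map $\Phi$ of $\R^n$ onto itself, with constants depending on $n$ and $L$, that fixes $0$ and maps $\{t>0\}$ onto $\{t>\vp(x)\}$. Under Hypothesis \ref{H:smooth} we use a chart that is orthogonal on the boundary. Let
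\[
\Gamma(x):=(x,\vp(x)),\qquad \sigma:=\sqrt{1+|\nabla\vp|^2},\qquad \nu:=(-\nabla\vp,1)/\sigma ,
\]
and let $A:=[D\Gamma\,|\,\nu]$ be the corresponding $n\times n$ matrix, so that $\det A=\sigma$.

\begin{lemma}[normal chart]\label{L:chart}
Under Hypothesis \ref{H:smooth} there is a chart $\Phi$ which is a $C^1$ diffeomorphism, such that $\bn:=\partial_t\Phi$ is smooth in $\{t\ne0\}$ and
\begin{equation}\label{eq:chart}
|D\Phi(x,t)-A(x)|\lesssim|t|^\alpha,\qquad |D\bn(x,t)|\lesssim|t|^{\alpha-1}.
\end{equation}
\end{lemma}
\begin{proof}
Take $\eta\in C_c^\infty(\R^{n-1})$ with integral one and set
\[
\Phi(x,t):=\Gamma(x)+t\int\nu(x-tz)\,\eta(z)\,dz .
\]
Then
\[
\partial_i\Phi=\partial_i\Gamma+\int\nu(x-tz)\,\partial_i\eta\,dz,\qquad
\bn=\int\nu(x-tz)\big(\eta-\dv(z\eta)\big)dz .
\]
The two kernels have integrals $0$ and $1$, whence $|D\Phi-A|\le C(n)\min\{\eps_0,|t|^\alpha\}$. A derivative of $\bn$ produces a factor $t^{-1}$ and a kernel of integral zero, which gives the second bound. For small $\eps_0$ we have $|D\Phi-I|\le\frac12$. Hence $\Phi$ is a global diffeomorphism, and it is a chart because $\Phi(x,0)=\Gamma(x)$ and $\bn(x,0)=\nu(x)$.
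\end{proof}

\subsection{Dyadic cubes}
Let $Q_0:=[-\frac12,\frac12]^{n-1}$. For $k\ge0$, let $\cD_k$ be the family of its closed dyadic subcubes of side $r_k:=2^{-k}$, and set
\[
I_k:=(r_k,2r_k),\qquad J_k:=(r_k/2,2r_k).
\]
We write $\lambda Q$ for the concentric dilation of $Q$. Given a chart $\Phi$, we let $v:=\chi_E\circ\Phi$. We call $Q\in\cD_k$ \emph{mixed} if $\Phi(Q\times[\frac34r_k,\frac32r_k])$ meets $\partial E$, and denote by $\sm_k\in[0,1]$ the total measure of the mixed cubes in $\cD_k$.

\begin{lemma}[mixed cubes]\label{L:mixed}
Under Hypothesis \ref{H:lip}, the mean of $v$ over $3Q\times J_k$ lies in $[c,1-c]$ for every mixed $Q\in\cD_k$. Moreover,
\[
\Per(E;\Omega\cap B_c)\lesssim\sum_{k\ge0}\sm_k .
\]
\end{lemma}
\begin{proof}
If $Q$ is mixed, then $\Phi(3Q\times J_k)$ contains a ball of radius comparable to $r_k$ centered on $\partial E$. The density bounds of Proposition \ref{P:interior} (interior estimates) give the first claim. The sets $\Phi(Q\times[\frac34r_k,\frac32r_k])$ cover $\Omega\cap B_c$. By the same proposition each carries perimeter $\lesssim r_k^{n-1}=|Q|$, and it carries none unless $Q$ is mixed.
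\end{proof}

\subsection{A three-point kernel}
For arguments in $[0,1]$ we define
\begin{align*}
\Delta(a_1,a_2)&:=a_1(1-a_2)+a_2(1-a_1),\\
\Theta(a_1,a_2,a_3)&:=(1-a_1)a_2(1-a_3)+a_1(1-a_2)a_3 .
\end{align*}
Both functions are nonnegative, and they are affine and $1$-Lipschitz in each variable. On $\{0,1\}$ we have $\Delta=|a_1-a_2|$, while $\Theta$ is the indicator of $a_1=a_3\ne a_2$.

\begin{lemma}[alternating triples]\label{L:algebra}
For $a_1,\dots,a_4\in[0,1]$ and every $m$ between $a_1$ and $a_2$,
\begin{gather}
\Delta(a_1,a_2)+\Delta(a_2,a_3)-\Delta(a_1,a_3)=2\Theta(a_1,a_2,a_3),\label{eq:triangle}\\
\Delta(a_1,a_2)\ge m(1-m),\qquad \Theta(a_1,a_2,a_3)\ge a_1(1-a_1)\,a_2(1-a_2),\label{eq:lower}\\
\Delta(a_1,a_2)\le\Delta(a_1,a_3)-\Delta(a_2,a_3)+2\Theta(a_1,a_2,a_4)+2\Theta(a_2,a_3,a_4).\label{eq:four}
\end{gather}
\end{lemma}
\begin{proof}
Identity \eqref{eq:triangle} follows by expansion. If $a_1\le m\le a_2$, then $\Delta\ge a_2(1-a_1)\ge m(1-m)$. Also, $\Theta$ is a convex combination of $(1-a_1)a_2$ and $a_1(1-a_2)$, so it is at least their product. By \eqref{eq:triangle}, inequality \eqref{eq:four} amounts to
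\[
\Theta(a_1,a_2,a_3)\le\Theta(a_1,a_2,a_4)+\Theta(a_2,a_3,a_4),
\]
which need only be checked on $\{0,1\}^4$. If $a_1=a_3\ne a_2$, the first term on the right is $1$ when $a_4=a_1$, and the second is $1$ when $a_4=a_2$.
\end{proof}

The triangle inequality is a familiar way to compare nonlocal perimeters, see \cite{EO}. To use it without loss, we need a kernel on triples with prescribed marginals. Assume Hypothesis \ref{H:smooth}. We fix a smooth function $0\le\phi\le1$ supported in $4Q_0$ with $\phi=1$ on $3Q_0$, let $p:=\phi\sigma$, and define for $h>0$
\[
W_h(x,y):=\frac{(n+s)\,h\,p(x)p(y)}{(|\Gamma(x)-\Gamma(y)|^2+h^2)^{\frac{n+s+2}2}} .
\]

\begin{lemma}[three-point kernel]\label{L:kernel}
There is a kernel $\widetilde W_h(x,y,z)\ge0$, symmetric in $x,y,z$, such that $\int\widetilde W_h(x,y,z)\,dz=W_h(x,y)$. If $x,y,z\in3Q_0$ have mutual distances at most $3\sqrt n\,h$, then $\widetilde W_h(x,y,z)\gtrsim h^{-2n-s}$.
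\end{lemma}
\begin{proof}
For $\lambda>0$ and $Z\in\R^n$, let $g(x)=g_{\lambda,Z}(x):=p(x)e^{-2\lambda|\Gamma(x)-Z|^2}$. We use the formulas
\[
q^{-\frac{n+s+2}2}=c_1\int_0^\infty\lambda^{\frac{n+s}2}e^{-\lambda q}d\lambda,\qquad
e^{-\lambda|X-Y|^2}=c_2\lambda^{\frac n2}\int_{\R^n}e^{-2\lambda|X-Z|^2-2\lambda|Y-Z|^2}dZ .
\]
They give $W_h(x,y)=\int g(x)g(y)\,d\pi_h$, where $d\pi_h:=c_3h\lambda^{n+s/2}e^{-\lambda h^2}d\lambda\,dZ$ and $c_3>0$. Therefore
\[
\widetilde W_h(x,y,z):=\int\frac{g(x)g(y)g(z)}{\|g\|_{L^1}}\,d\pi_h
\]
is symmetric and has the required marginal. For the lower bound, restrict the integral to $1<\lambda h^2<2$ and $|Z-\Gamma(x)|<h$. This set has measure $\pi_h\gtrsim h^{-n-1-s}$, and on it $g(x)g(y)g(z)\gtrsim1$ and $\|g\|_{L^1}\lesssim h^{n-1}$.
\end{proof}

\section{Regularity}\label{S:regularity}
We first test minimality with two kinds of localized translations. We then use the resulting estimates to sum the measures $\sm_k$, and finally pass to global bounds.

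\subsection{Variations of the energy}
Under Hypothesis \ref{H:lip}, consider the cone
\[
\cC:=\{\bh=(h',h)\in\R^{n-1}\times(0,\infty):2L|h'|\le h\}.
\]
For $\bh\in\cC$ and every $X$,
\begin{equation}\label{eq:cone}
\tfrac12h\le\sd(X)-\sd(X+\bh)\le\tfrac32h .
\end{equation}
Let $\cB$ be the ball of center $0$ and radius $20nL$, and set
\[
\Pi:=1+\Per(E;B_R\setminus\overline\Omega),\qquad
\cE(h):=h+\int_{B_R\setminus\overline\Omega}\min\{\sd,h\}\,\sd^{-s}\,|D\chi_E| .
\]
Since $r^{s-1}\min\{\sd,r\}\sd^{-s}=\min\{(\sd/r)^{1-s},(r/\sd)^s\}$, we have
\begin{equation}\label{eq:sum-E}
\sum_{k\ge0}r_k^{s-1}\cE(r_k)\lesssim\Pi .
\end{equation}

\begin{proposition}[oblique translations]\label{P:oblique}
Assume Hypothesis \ref{H:lip} and $\Pi<\infty$. For $\bh\in\cC$ with $h\le\frac12$, the sets
\[
A^+_\bh:=\Omega\cap\cB\cap\big(E\setminus(E+\bh)\big),\qquad A^-_\bh:=\Omega\cap\cB\cap\big((E+\bh)\setminus E\big)
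\]
satisfy $\cL(A^+_\bh,A^-_\bh)\lesssim\cE(h)$.
\end{proposition}
\begin{proof}
The argument has three steps.

\smallskip\noindent
1. {\it The competitor}: Take $\zeta\in C^\infty_c(3\cB)$ with $0\le\zeta\le1$, $|\nabla\zeta|\le1$ and $\zeta=1$ on $2\cB$. Then $S:=I+\zeta\bh$ is a diffeomorphism of $\R^n$. We let
\[
U:=\Omega\cap4\cB,\qquad F:=(S(E)\cap U)\cup(E\setminus U),\qquad T:=3\cB\cap\{0\le\sd\le2h\}.
\]
Then $A^+_\bh\subset E\setminus F$ and $A^-_\bh\subset F\setminus E$, and \eqref{eq:cone} gives $S^{-1}(U)\subset U\cup T$. The map $S$ changes distances and volumes by factors $1+O(h)$. A change of variables, as in \cite[Proposition 3.2]{BLN23}, thus yields
\[
P_s(S(E);U)\le(1+Ch)\big(P_s(E;U)+\mathrm{I}\big),\quad
\mathrm{I}:=\int_T\int_{U^c}\frac{|\chi_E(X)-\chi_E(Y)|}{|X-Y|^{n+s}}\,dY\,dX .
\]
The sets $F$ and $S(E)$ differ only in $3\cB\setminus\Omega$, where $\dist(\cdot,U)\gtrsim\sd$. Hence
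\[
P_s(F;U)\le P_s(S(E);U)+C\,\mathrm{II},\qquad
\mathrm{II}:=\int_{3\cB\setminus\Omega}|\chi_E-\chi_E\circ S^{-1}|\,\sd^{-s}\,dX .
\]
Comparison with $E\setminus U$ gives $P_s(E;U)\le\cL(U,U^c)\lesssim1$. From \eqref{eq:minmax} we infer that $\cL(A^+_\bh,A^-_\bh)\lesssim h+\mathrm{I}+\mathrm{II}$.

\smallskip\noindent
2. {\it Estimate of} II: For $\mathbf e\in\cC$ with $|\mathbf e|\le5L$, let $V(X,\mathbf e)$ be the essential variation of $\chi_E$ on the segment $[X-\mathbf e,X]$. Let $w\ge0$ vanish outside $4\cB\cap\{\sd>0\}$. Slicing \cite[Section 3.11]{AFP} and Fubini's theorem give
\begin{equation}\label{eq:slicing}
\int w(X)V(X,\mathbf e)\,dX\le\int_{B_R\setminus\overline\Omega}\Big(\int_{[Z,Z+\mathbf e]}w\,d\cH^1\Big)\,|D\chi_E|(dZ).
\end{equation}
Since $S^{-1}(X)\in[X-\bh,X]$, we have $|\chi_E-\chi_E\circ S^{-1}|\le V(\cdot,\bh)$ a.e. For $w=\sd^{-s}\chi_{3\cB\cap\{\sd>0\}}$ and $\mathbf e=\bh$, inequality \eqref{eq:cone} bounds the inner integral by a multiple of
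\[
\int_{(\sd(Z)-2h)_+}^{\sd(Z)}\delta^{-s}\,d\delta\lesssim\min\{\sd(Z),h\}\,\sd(Z)^{-s}.
\]
Thus $\mathrm{II}\lesssim\cE(h)$.

\smallskip\noindent
3. {\it Estimate of} I: Pairs with $|X-Y|\ge1$ contribute at most $C|T|\lesssim h$. For the others, $Y\in4\cB\setminus\Omega$. Fix the difference $\mathbf z=Y-X$ and let $\rho:=|\mathbf z|<1$. The vectors $\mathbf e:=(0,4L\rho)$ and $\mathbf e+\mathbf z$ belong to $\cC$. Joining both $X$ and $Y$ to $X-\mathbf e$, we get for a.e.\ $X$
\[
|\chi_E(X)-\chi_E(Y)|\le V(X,\mathbf e)+V(Y,\mathbf e+\mathbf z).
\]
We apply \eqref{eq:slicing} to each term, with $w$ the indicator of $T\cap\{\sd>0\}$ or of $(T+\mathbf z)\cap\{\sd>0\}$. By \eqref{eq:cone}, a line with direction in $\cC$ meets any translate of $T$ in length $\lesssim h$. The inner integral is therefore $\lesssim\min\{\sd(Z),h,\rho\}$. It vanishes unless $\sd(Z)\le2h+4L\rho$, because the deepest point of both segments is $X-\mathbf e$. Finally,
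\[
\int_0^1\min\{\sd,h,\rho\}\,\chi_{\{\sd\le2h+4L\rho\}}\,\frac{d\rho}{\rho^{1+s}}\lesssim\min\{\sd,h\}\,\sd^{-s}.
\]
Indeed, for $\sd\le4h$ we bound the minimum by $\min\{\sd,\rho\}$, and for $\sd>4h$ we bound it by $h$ and use $\rho\ge\sd/(8L)$. Integration in $\mathbf z$ gives $\mathrm{I}\lesssim\cE(h)$.
\end{proof}

For a rough datum we keep the exterior fixed. We translate, in the normal direction, only the part of $E$ that lies above a level $a>0$. The point of the next estimate is its uniformity as $a\to0$.

\begin{proposition}[normal translations]\label{P:normal}
Assume Hypothesis \ref{H:smooth}, and let $v=\chi_E\circ\Phi$ with $\Phi$ from Lemma \ref{L:chart}. Define
\[
\mathcal F(b):=\iint_{\tau<b<t}\iiint\Theta\big(v(x,t),v(y,b),v(z,\tau)\big)\,\widetilde W_{t-\tau}(x,y,z)\,dx\,dy\,dz\,dt\,d\tau .
\]
Then $\fint_a^{2a}\mathcal F(b)\,db\lesssim1$ for all $a\in(0,\frac14]$.
\end{proposition}
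\begin{proof}
We compare the first variation with a model in product coordinates, and then compute the model exactly.

\smallskip\noindent
1. {\it The vector field}: Let $f(t):=f_1(t/a)$, where $f_1$ is a fixed smooth nondecreasing function with $f_1=0$ on $(-\infty,\frac12]$, $f_1=1$ on $[4,\infty)$ and $f_1'>0$ on $[1,2]$. Thus $f=1$ on $[1,\infty)$ and $f'(t)\lesssim1/t$ for $t>0$. Let $\vartheta$ be a smooth cut-off with $\vartheta=1$ on $(-\infty,2]$ and $\vartheta=0$ on $[3,\infty)$. We set
\[
\zeta(X):=\phi(x)^2f(t)\vartheta(t),\qquad\xi:=(\zeta\bn)\circ\Phi^{-1}\in C^1_c(\Omega;\R^n).
\]
Since $\bn=\partial_t\Phi$, we have
\[
\gamma:=(\dv\xi)\circ\Phi=\partial_t\zeta+\zeta\operatorname{tr}\big(D\bn\,(D\Phi)^{-1}\big).
\]
Let $J:=\det D\Phi$, and write $[g]:=g(X)-g(Y)$ for any function $g$. Identity \eqref{eq:first-variation} becomes $\iint|[v]|\,\cM=0$, with
\[
\cM:=\frac{J(X)J(Y)}{|[\Phi]|^{n+s}}\Big(\gamma(X)+\gamma(Y)-(n+s)\frac{[\Phi]\cdot[\zeta\bn]}{|[\Phi]|^2}\Big).
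\]
With $\rho:=|X-Y|$ and $\hat\rho^2:=|\Gamma(x)-\Gamma(y)|^2+(t-\tau)^2$, the model integrand is
\[
\cM_0:=\frac{p(x)p(y)}{\hat\rho^{\,n+s}}\Big(f'(t)+f'(\tau)-(n+s)\frac{(t-\tau)[f]}{\hat\rho^2}\Big).
\]

\smallskip\noindent
2. {\it Two integrable majorants}: Let $D:=6Q_0$ and
\[
w(X):=t^{\alpha-1}\chi_{D\times(0,4)}(X),\qquad\mu(X,Y):=\chi_D(x)\big(f'(t)+f'(\tau)+|[f]|/\rho\big).
\]
For $r\le2$, we cover $\Phi(D\times(r,2r))$ by $O(r^{1-n})$ balls of radius $cr$. Proposition \ref{P:interior} (interior estimates) gives
\begin{equation}\label{eq:layer}
\int_{D\times(r,2r)}\int_{\R^n}|[v]|\,\rho^{-n-s}\,dY\,dX\lesssim r^{1-s}.
\end{equation}
Moreover, $f$ increases from $0$ to $1$, so $\int\mu(X,X+Z)\,dX\le3|D|$ for each $Z\ne0$. Because $\alpha>s$, these two facts imply
\begin{equation}\label{eq:majorants}
\iint|[v]|\,\frac{w(X)}{\rho^{n+s}}\lesssim1,\qquad
\iint\mu\,\frac{\min\{1,\rho^\alpha\}}{\rho^{n+s}}\lesssim1 .
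\end{equation}
For fixed $a$, we also have
\begin{equation}\label{eq:absolute}
\iint|[v]|\,\mu\,\rho^{-n-s}<\infty .
\end{equation}
For $\rho\ge a/4$ this follows from \eqref{eq:majorants}. For $\rho<a/4$ it follows from \eqref{eq:layer}, since then $\mu$ is bounded and vanishes unless $a/4<t<2$.

\smallskip\noindent
3. {\it Comparison with the model}: We claim that
\begin{equation}\label{eq:comparison}
\iint|[v]|\,|\cM-\cM_0|\lesssim1 .
\end{equation}
Over $\{\rho\ge1\}$, the integral of $|\cM|$ is $\lesssim\|\gamma\|_{L^1}+\|\zeta\|_{L^1}\lesssim1$, and that of $|\cM_0|\lesssim\mu\rho^{-n-s}$ is bounded by \eqref{eq:majorants}. By symmetry and \eqref{eq:majorants}, it remains to show for $\rho<1$ and $\tau\le t$ that
\begin{equation}\label{eq:pointwise}
|\cM-\cM_0|\lesssim\rho^{-n-s}\big(w(X)+w(Y)+\rho^\alpha\mu\big).
\end{equation}
Both integrands vanish unless $x,y\in D$ and $0<t<4$. If $t\ge2$, then $\tau>1$, so that $\cM_0=0$ and $|\cM|\lesssim\rho^{-n-s}$, and \eqref{eq:pointwise} holds.

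Let now $0<t<2$ and $\kappa:=(t+\rho)^\alpha$. By \eqref{eq:chart}, $D\Phi=A(x)+O(\kappa)$ on the segment $[X,Y]$. Since $\nu(x)$ is a unit vector orthogonal to the range of $D\Gamma(x)$,
\begin{gather*}
|[\Phi]|^2=\hat\rho^2+O(\kappa\rho^2),\qquad[\Phi]\cdot\bn(X)=t-\tau+O(\kappa\rho),\\
J(X)J(Y)=\sigma(x)\sigma(y)+O(\kappa).
\end{gather*}
In addition $|[\Phi]|\simeq\hat\rho\simeq\rho$. At both points $\gamma=\phi^2f'+O(w)$, and $\phi^2=\phi(x)\phi(y)+O(\kappa)$. We split
\[
[\zeta\bn]=[f]\,\phi(x)^2\bn(X)+f(\tau)\,[\phi^2\bn]
\]
and observe that $|[\phi^2\bn]|\lesssim\rho\,w(X)$. For $\rho\le t/2$ this comes from the bound on $D\bn$. For $\rho>t/2$ it comes from $|[\bn]|\lesssim\kappa\lesssim\rho^\alpha\lesssim\rho\,t^{\alpha-1}$. Altogether,
\[
|\cM-\cM_0|\lesssim\rho^{-n-s}\big(w(X)+w(Y)+\kappa\mu\big).
\]
If $\rho>t/2$, then $\kappa\lesssim\rho^\alpha$. If $\rho\le t/2$, then $\mu\lesssim1/t$ and $\kappa\mu\lesssim w(X)$. This proves \eqref{eq:pointwise} and \eqref{eq:comparison}. Consequently $\iint|[v]|\,\cM_0\lesssim1$.

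\smallskip\noindent
4. {\it Positivity of the model}: The definition of $W_h$ gives
\[
\cM_0=\big(f'(t)+f'(\tau)\big)\int_{|t-\tau|}^\infty W_h(x,y)\,dh-|[f]|\,W_{|t-\tau|}(x,y).
\]
By \eqref{eq:absolute} we may integrate the two terms separately. Let
\[
G_h(t,\tau):=\iint|v(x,t)-v(y,\tau)|\,W_h(x,y)\,dx\,dy=G_h(\tau,t).
\]
The first term contributes $2\int f'(b)\int_\R\int_{|b-\tau|}^\infty G_h(b,\tau)\,dh\,d\tau\,db$. We split the integral in $\tau$ at $b$, rename the variable $t$ on $(b,\infty)$, and write $h=t-\tau$ in both parts. In the second term we use $f(t)-f(\tau)=\int_\tau^tf'(b)\,db$. This leads to
\[
\iint|[v]|\,\cM_0=2\int f'(b)\iint_{\tau<b<t}\big(G_{t-\tau}(t,b)+G_{t-\tau}(b,\tau)-G_{t-\tau}(t,\tau)\big)\,dt\,d\tau\,db .
\]
By Lemma \ref{L:kernel} (three-point kernel), the expression in parentheses is the integral against $\widetilde W_{t-\tau}(x,y,z)$ of
\[
|v(x,t)-v(y,b)|+|v(y,b)-v(z,\tau)|-|v(x,t)-v(z,\tau)| .
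\]
In view of \eqref{eq:triangle}, we obtain $\iint|[v]|\,\cM_0=4\int f'\mathcal F$. Since $\mathcal F\ge0$, $f'\ge0$, and $f'\gtrsim1/a$ on $(a,2a)$, the assertion follows.
\end{proof}

\begin{remark}[flux]
The function $\mathcal F(b)$ is a nonlocal counterpart of the vertical flux of a classical minimal surface through $\{t=b\}$. Its nonnegativity holds for every set $E$. Minimality enters only in the upper bound.
\end{remark}

\subsection{Regularity of minimizers}
We now derive the local perimeter bounds. By Lemma \ref{L:mixed} (mixed cubes), in both cases it is enough to estimate $\sum_k\sm_k$.

\begin{theorem}[Lipschitz boundary]\label{T:lip}
Under Hypothesis \ref{H:lip},
\[
\Per(E;\Omega\cap B_c)\lesssim1+\Per(E;B_R\setminus\overline\Omega).
\]
\end{theorem}
\begin{proof}
We assume $\Pi<\infty$ and use the volume-preserving chart $\Phi(x,t):=(x,t+\vp(x))$. Fix the smallest $m$ with $M:=2^m\ge30\sqrt nL$, and let $k_0:=m+3$. For $k\ge k_0$ and $Q\in\cD_k$, we consider the boxes
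\[
R_Q^+:=3Q\times J_{k-m},\qquad R_Q:=3Q\times J_k,\qquad R_Q^-:=9Q\times(-3Mr_k,-r_k),
\]
and denote by $a_Q^+,a_Q,a_Q^-$ the respective means of $v$. We also set
\[
o_Q:=|Dv|\big(11Q\times(-3Mr_k,-r_k/2)\big).
\]
These last boxes have bounded overlap as $k$ and $Q$ vary, so $\sum_{k,Q}o_Q\lesssim\Pi$.

\smallskip\noindent
1. {\it Alternating triples}: Let $X\in R_Q$, $Y\in R^+_Q$ and $\bh:=\Phi(Y)-\Phi(X)$. Since $|x-y|\le3\sqrt n\,r_k$, the choice of $M$ ensures that
\[
\bh\in\cC_k:=\cC\cap\{h\le3Mr_k\},\qquad X^*:=\Phi^{-1}(\Phi(X)-\bh)\in R_Q^- .
\]
We define
\[
\theta_Q:=\fint_{R_Q}\fint_{R_Q^+}\Theta\big(v(Y),v(X),v(X^*)\big)\,dY\,dX .
\]
For fixed $X$, the map $Y\mapsto X^*$ is injective and preserves volume. Poincar\'e's inequality on $R^-_Q$ thus gives
\begin{equation}\label{eq:theta-mean}
|Q|\,\big|\theta_Q-\Theta(a_Q^+,a_Q,a_Q^-)\big|\lesssim o_Q .
\end{equation}
For $\bh\in\cC_k$, let
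\[
T_Q(\bh):=\{Z\in\Phi(R_Q):\chi_E(Z+\bh)=\chi_E(Z-\bh)\ne\chi_E(Z)\}.
\]
The set $T_Q(\bh)\cap E$ lies in $A^+_\bh$, and its translate by $\bh$ lies in $A^-_\bh$. The same holds for $T_Q(\bh)\setminus E$ with the signs exchanged. Bounded overlap and Proposition \ref{P:oblique} (oblique translations) yield
\[
\sum_{Q\in\cD_k}r_k^{-n-s}|T_Q(\bh)|^2\lesssim\cL(A^+_\bh,A^-_\bh)\lesssim\cE(r_k).
\]
Since $\theta_Q\lesssim r_k^{-n}\fint_{\cC_k}|T_Q(\bh)|\,d\bh$, Jensen's inequality and \eqref{eq:sum-E} imply
\begin{equation}\label{eq:theta-square}
\sum_{k\ge k_0}\sum_{Q\in\cD_k}|Q|\,\theta_Q^2\lesssim\sum_{k\ge k_0}r_k^{s-1}\cE(r_k)\lesssim\Pi .
\end{equation}

\smallskip\noindent
2. {\it Telescoping}: If $Q$ is mixed, then $\Delta(a_Q^+,a_Q)\gtrsim1$ by Lemma \ref{L:mixed} and \eqref{eq:lower}. Identity \eqref{eq:triangle} reads
\[
\Delta(a_Q^+,a_Q)=(a_Q^+-a_Q)(1-2a_Q^-)+2\Theta(a_Q^+,a_Q,a_Q^-).
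\]
We introduce the functions on $\R^{n-1}$
\[
v_k:=\fint_{J_k}v(\cdot,t)\,dt,\qquad g_k:=3^{1-n}\sum_{Q\in\cD_k}(1-2a_Q^-)\chi_{3Q}.
\]
Multiplying the identity by $|Q|$, adding over $\cD_k$ and using \eqref{eq:theta-mean}, we arrive at
\begin{equation}\label{eq:one-scale}
c\,\sm_k\le\int(v_{k-m}-v_k)\,g_k\,dx+\sum_{Q\in\cD_k}\big(2|Q|\theta_Q+Co_Q\big).
\end{equation}
If $Q\in\cD_k$ and $3Q\subset Q_0$, then a.e.\ on $Q$ both $g_k$ and $g_{k+1}$ are averages of numbers $1-2a^-_{Q'}$ with $R^-_{Q'}$ inside the box that defines $o_Q$. Poincar\'e's inequality gives $\int_Q|g_{k+1}-g_k|\lesssim o_Q$. The rest of their supports has measure $\lesssim r_k$, and $|g_k|\le1$. Therefore $\sum_k\|g_{k+1}-g_k\|_{L^1}\lesssim\Pi$. Since $0\le v_k\le1$ and $\|g_k\|_{L^1}\le1$, summation by parts shows that for every $N$
\begin{equation}\label{eq:parts}
\sum_{k=k_0}^N\int(v_{k-m}-v_k)\,g_k\,dx\le2m+m\sum_{k\ge k_0}\|g_{k+1}-g_k\|_{L^1}\lesssim\Pi .
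\end{equation}

\smallskip\noindent
3. {\it Absorption}: If $\theta_Q>0$, then $v$ is not constant on $3Q\times(r_k/2,2Mr_k)$, so the image of this box meets $\partial E$. When $3Q\subset Q_0$, it follows that $3Q$ meets a mixed cube of generation $j$ with $k-m-1\le j\le k+1$. With $\Sigma_N:=\sum_{k\le N}\sm_k<\infty$, we deduce
\[
\sum_{k=k_0}^N\ \sum_{Q\in\cD_k,\ \theta_Q>0}|Q|\lesssim1+\Sigma_N .
\]
We add \eqref{eq:one-scale} over $k$ and use \eqref{eq:parts}, the Cauchy--Schwarz inequality and \eqref{eq:theta-square}. The result is
\[
\Sigma_N\lesssim\Pi+\Pi^{1/2}(1+\Sigma_N)^{1/2}.
\]
Hence $\Sigma_N\lesssim\Pi$ uniformly in $N$.
\end{proof}

In Step 2 the exterior phase served as a reference, which was possible because it changes little from one scale to the next. For an arbitrary datum, we use instead the phase of $E$ at a very small positive height.

\begin{theorem}[arbitrary exterior data]\label{T:smooth}
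Under Hypothesis \ref{H:smooth},
\[
\Per(E;\Omega\cap B_c)\lesssim1 .
\]
\end{theorem}
\begin{proof}
We use the normal chart. For $k\ge2$, let $\bE_kg$ be the function on $Q_0$ that equals $\fint_{3Q}g$ on each $Q\in\cD_k$. We set
\[
v_k:=\fint_{I_k}v(\cdot,t)\,dt,\qquad u_k(t):=\bE_kv(\cdot,t),\qquad e_k:=\fint_{I_k}u_k(-t)\,dt .
\]

\smallskip\noindent
1. {\it Alternating triples}: Let $j\ge k$, and apply Proposition \ref{P:normal} (normal translations) with $a=r_j$. We restrict the integral to $t\in J_k$, $-\tau\in I_k$ and $x,y,z\in3Q$ with $Q\in\cD_k$. There $r_k<t-\tau<4r_k$, so $\widetilde W_{t-\tau}\gtrsim r_k^{-2n-s}$ by Lemma \ref{L:kernel}. The cubes $3Q$ have bounded overlap, and $\Theta$ is affine in each variable. Hence
\begin{equation}\label{eq:rare}
\int_{Q_0}\fint_{I_j}\fint_{J_k}\chi_{\{b<t\}}\,\Theta\big(u_k(t),u_k(b),e_k\big)\,dt\,db\,dx\lesssim r_k^s,\qquad j\ge k .
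\end{equation}
We first take $j=k+1$ and $t\in I_k$, and next $j=N\ge k+2$ and $t\in I_{k+1}$. This gives
\begin{equation}\label{eq:rare-two}
\int_{Q_0}\Theta(\bE_kv_k,\bE_kv_{k+1},e_k)+\int_{Q_0}\Theta(\bE_kv_{k+1},v_N,e_k)\lesssim r_k^s .
\end{equation}
In the last term we replaced $\bE_kv_N$ by $v_N$. This is allowed because the mean of a nonnegative function over $Q$ is at most $3^{n-1}$ times its mean over $3Q$.

\smallskip\noindent
2. {\it Horizontal oscillation}: Let $j\in\{k,k+1\}$ and $q(t):=u_k(t)(1-u_k(t))$. We restrict \eqref{eq:rare} to $t\in I_j$. By \eqref{eq:lower} and the symmetry of $q(t)q(b)$,
\[
\int_{Q_0}\Big(\fint_{I_j}q(t)\,dt\Big)^2dx\lesssim r_k^s .
\]
Since $v$ takes the values $0$ and $1$, its mean deviation from $u_k(t)|_Q$ over $3Q\times\{t\}$ equals $2q(t)|_Q$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:horizontal}
\|v_j-\bE_kv_j\|_{L^1(Q_0)}\lesssim r_k^{s/2},\qquad j\in\{k,k+1\}.
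\end{equation}

\smallskip\noindent
3. {\it Telescoping}: The mean of $v$ over $3Q\times J_k$ lies between the values of $\bE_kv_k$ and $\bE_kv_{k+1}$ on $Q$. Lemma \ref{L:mixed} and \eqref{eq:lower} thus give
\[
c\,\sm_k\le\int_{Q_0}\Delta(\bE_kv_k,\bE_kv_{k+1}).
\]
Fix $N$ and let $\Delta_k:=\int_{Q_0}\Delta(v_k,v_N)\in[0,1]$. We apply \eqref{eq:four} to
\[
(a_1,a_2,a_3,a_4)=(\bE_kv_k,\ \bE_kv_{k+1},\ v_N,\ e_k)
\]
and use \eqref{eq:rare-two} and \eqref{eq:horizontal} to obtain
\[
c\,\sm_k\le\Delta_k-\Delta_{k+1}+Cr_k^{s/2},\qquad2\le k\le N-2 .
\]
Adding over $k$ and letting $N\to\infty$ proves that $\sum_k\sm_k\lesssim1$.
\end{proof}

\subsection{Global estimates}
Suppose that $\Omega$ is of class $C^{1,\alpha}$ near $X\in\partial\Omega$, with $\alpha\in(s,1]$. A rigid motion, a dilation and a cut-off of $\vp$ lead to Hypothesis \ref{H:smooth}. Scaling back Theorem \ref{T:smooth}, we find
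\begin{equation}\label{eq:scaled}
\Per(E;\Omega\cap B_r(X))\le C(n,s,\alpha)\,r^{n-1},\qquad0<r\le r_* .
\end{equation}
Apart from $n,s,\alpha$, the radius $r_*$ depends only on the local $C^{1,\alpha}$ character of $\Omega$. It scales linearly under dilations of $\Omega$.

For convex domains we need the rolling theorem \cite[Lemma 4]{SW}. Suppose that a bounded convex domain $\Omega$ contains a ball of radius $\varrho_0$. For $\varrho\le\varrho_0$, let $\mathcal R_\varrho$ be the closed set of points of $\partial\Omega$ touched by a ball of radius $\varrho$ contained in $\Omega$. Then
\begin{equation}\label{eq:rolling}
\cH^{n-1}(\mathcal R_\varrho)\ge(1-\varrho/\varrho_0)^{n-1}\,\cH^{n-1}(\partial\Omega).
\end{equation}

\begin{theorem}[global perimeter bounds]\label{T:global}
Let $n\ge2$, $s\in(0,1)$, and let $E$ be $s$-minimal in a bounded Lipschitz domain $\Omega\subset\R^n$.
\begin{enumerate}
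\item[(i)] For every open set $\Lambda\supset\overline\Omega$,
\[
\Per(E;\Omega)\le C(n,s,\Omega,\Lambda)\big(1+\Per(E;\Lambda\setminus\overline\Omega)\big).
\]
\item[(ii)] If $\Omega$ is of class $C^{1,\alpha}$ with $\alpha>s$, or is a polyhedron, or is convex, then
\[
\Per(E;\Omega)\le C(n,s,\Omega).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem \ref{T:lip} (Lipschitz boundary), the interior estimate and a finite covering of $\overline\Omega$. The $C^{1,\alpha}$ case of (ii) follows in the same way from \eqref{eq:scaled}.

\smallskip\noindent
1. {\it Polyhedra}: For a dyadic number $r$, consider the points of $\overline\Omega$ at distance between $r$ and $2r$ from the $(n-2)$-dimensional skeleton. They are covered by $O(r^{2-n})$ balls of radius comparable to $r$, to each of which either \eqref{eq:scaled} or the interior estimate applies. They thus carry perimeter $O(r)$, and we add over $r$.

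\smallskip\noindent
2. {\it Convex domains}: Let $\varrho_k:=2^{-k}\varrho_0$, and let $\Omega_k$ be the union of the open balls of radius $\varrho_k$ contained in $\Omega$. These sets are convex, increase to $\Omega$, and are uniformly $C^{1,1}$ at scale $\varrho_k$. In particular $\Per(E;\Omega_0)\lesssim1$. Since $E$ is $s$-minimal in $\Omega_{k+1}$, estimate \eqref{eq:scaled}, the interior estimate and a covering give
\begin{equation}\label{eq:convex-local}
\Per(E;\Omega_{k+1}\cap B_{10r}(X))\lesssim r^{n-1}\lesssim\cH^{n-1}(\partial\Omega_{k+1}\cap B_{r/3}(X))
\end{equation}
for all $X\in\partial\Omega_{k+1}$ and $r\le\varrho_k$.

Given $Y\in\Omega_{k+1}\setminus\Omega_k$, let $X$ be a nearest point of $\partial\Omega_{k+1}$ and $r:=|X-Y|$. Then $r<\varrho_k$. Let $Z\in\mathcal R_{\varrho_k}$ have inner unit normal $\nu$. Convexity and $B_r(Y)\subset\Omega$ imply $(Y-Z)\cdot\nu\ge r$. Since $Y\notin B_{\varrho_k}(Z+\varrho_k\nu)$,
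\[
|Y-Z|^2\ge2\varrho_k\,(Y-Z)\cdot\nu\ge2r^2 .
\]
Thus $B_{r/3}(X)$ does not meet $\mathcal R_{\varrho_k}$, which is a subset of $\partial\Omega_{k+1}$. We apply Vitali's covering lemma to the balls $B_{2r}(X)$ and use \eqref{eq:convex-local}. By monotonicity of the area of convex surfaces and \eqref{eq:rolling},
\begin{align*}
\Per(E;\Omega_{k+1}\setminus\Omega_k)&\lesssim\cH^{n-1}(\partial\Omega_{k+1}\setminus\mathcal R_{\varrho_k})\\
&\le\cH^{n-1}(\partial\Omega)-\cH^{n-1}(\mathcal R_{\varrho_k})\lesssim2^{-k}.
\end{align*}
Adding over $k$ finishes the proof.
\end{proof}

\begin{remark}[traces]
In the setting of (ii), $\chi_E\in BV(\Omega)$ has an interior trace on $\partial\Omega$ even when the datum has no exterior trace. The part of $\partial\Omega$ wetted by $E$ is therefore well defined for every measurable datum.
\end{remark}

\section{Optimality}\label{S:optimality}
We now show that the restriction $\alpha>s$ is necessary. On a boundary whose nonlocal curvature is unbounded almost everywhere, every exterior layer of one phase induces an interior film of that phase. Alternating layers then produce infinitely many films.

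We consider the Weierstrass function
\[
\vp(x):=\sum_{j\ge0}2^{-j(1+s)}\cos(2^jx_1).
\]
This function and its partial sums $\vp_N$, over $j\le N$, are uniformly bounded in $C^{1,s}(\R^{n-1})$. We keep the notation $\sd=\vp(x)-t$ and let
\[
\cZ:=\{|x|<2,\ |\sd|<1\},\qquad\cZ_h:=\{|x|<1,\ -h<\sd<0\}.
\]
Throughout this section, $\Omega$ is any bounded open set with $\Omega\cap\cZ=\cZ\cap\{\sd<0\}$. It can be chosen to be a $C^{1,s}$ domain.

The nonlocal mean curvature of the subgraph of a function $\psi$ is
\[
H[\psi](x):=2\lim_{\eps\to0}\int_{|z|>\eps}\mathcal G\Big(\frac{\psi(x)-\psi(x+z)}{|z|}\Big)\frac{dz}{|z|^{n-1+s}},
\]
where $\mathcal G(q):=\int_0^q(1+\theta^2)^{-\frac{n+s}2}d\theta$. The limit is uniform in $x$ if $\psi$ has bounded second derivatives.

\begin{lemma}[barriers]\label{L:barrier}
For a.e.\ $x_0\in\R^{n-1}$ and every $K>1$, there are $r\in(0,1/K)$ and a smooth function $\psi\le\vp+3r$ with bounded derivatives such that $\psi(x_0)>\vp(x_0)$ and
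\[
H[\psi](x)\le-K\quad\text{if }|x-x_0|<r,\qquad\psi(x)<\vp(x)\quad\text{if }|x-x_0|\ge r .
\]
\end{lemma}
\begin{proof}
Fix a smooth function $\beta$ with $|\beta|\le2$, $\beta(0)=2$, and $\beta=-2$ outside the unit ball. For $r=2^{-N}$, let
\[
\psi(x):=\vp_N(x)+r^{1+s}\beta\big((x-x_0)/r\big).
\]
Since $|\vp-\vp_N|<r^{1+s}$, only the curvature bound needs proof. The functions $\psi$ are bounded in $C^{1,s}$ uniformly in $N$. For $|z|<1$, we expand $\mathcal G$ around $-\nabla\psi(x)\cdot z/|z|$. The term of order zero is odd in $z$. The remainder is $O(|z|^{2s})$, which is integrable against $|z|^{1-n-s}$. The region $|z|>1$ contributes $O(1)$. Since $\mathcal G'$ is even, symmetrization gives
\[
H[\psi](x)=\int_{\R^{n-1}}\mathcal G'\Big(\nabla\psi(x)\cdot\frac z{|z|}\Big)\frac{2\psi(x)-\psi(x+z)-\psi(x-z)}{|z|^{n+s}}\,dz+O(1).
\]
The weight $\mathcal G'(\cdots)$ is homogeneous of degree zero in $z$ and lies between two positive constants. By scaling, the bump contributes $O(1)$, and the $j$-th term of $\vp_N$ contributes $\lambda\cos(2^jx_1)$ with $\lambda=\lambda(\nabla\psi(x))\simeq1$ independent of $j$. Hence
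\[
H[\psi](x)=\lambda\,S_N(x)+O(1),\qquad S_N(x):=\sum_{j\le N}\cos(2^jx_1).
\]
For $|x-x_0|<r$ we have $|S_N(x)-S_N(x_0)|\le2$. The law of the iterated logarithm for lacunary series \cite{Weiss} implies $\liminf_NS_N(x_0)=-\infty$ for a.e.\ $x_0$. A suitable large $N$ then gives the claim.
\end{proof}

\begin{lemma}[formation of a film]\label{L:film}
For every $\delta\in(0,1)$ there are $0<\delta'<h<\delta/2$ with the following property. If $E$ is $s$-minimal in $\Omega$ and contains $\cZ\cap\{\delta'<\sd<\delta\}$, then $|E\cap\cZ_h|\ge\frac45|\cZ_h|$.
\end{lemma}
\begin{proof}
Take $x_0$ and $\psi$ as in Lemma \ref{L:barrier} (barriers), with $|x_0|<1$ and $K\ge6$ to be chosen. We set
\[
G:=\{t<\psi(x)\},\quad O:=G\cap\{\sd<0\}\subset\Omega,\quad V:=O\setminus E,\quad T:=\{\sd\ge0\}\setminus E .
\]
Both $\cL(V,G^c)$ and $\cL(V,T)$ are finite, because $V$ is bounded and is separated from each of these sets by a Lipschitz graph.

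\smallskip\noindent
1. {\it Calibration}: We use the argument of \cite{Cabre,Pagliari}. With $\ell(X):=t-\psi(x)$, integration in $\tau$ shows that for all $X$
\[
H[\psi](x)=\lim_{\eps\to0}\int_{|x-y|>\eps}\frac{\operatorname{sign}(\ell(Y)-\ell(X))}{|X-Y|^{n+s}}\,dY .
\]
We integrate over $X\in V$ before taking the limit. The pairs in $V\times V$ cancel, and the sign is $+1$ for $Y\in G^c$. Therefore
\[
\cL(V,G^c)-\cL(V,G\setminus V)\le-K|V| .
\]

\smallskip\noindent
2. {\it Comparison}: Testing minimality with $E\cup V$ gives $\cL(V,E)\le\cL(V,E^c\setminus V)$. Since $G\setminus V\subset E\cup T$ and $E^c\setminus V\subset G^c\cup T$,
\[
\cL(V,G\setminus V)\le\cL(V,G^c)+2\cL(V,T).
\]
Together with Step 1, this yields $K|V|\le2\cL(V,T)$. The set $T$ lies in the union of $\{0\le\sd\le\delta'\}$ and $\{\sd\ge\delta\}\cup\{|x|\ge2\}$. The latter set is at distance $\gtrsim\delta$ from $O$, so its interaction with $V$ is at most $C_0\delta^{-s}|V|$ with $C_0=C_0(n,s)$. Choosing $K:=2C_0\delta^{-s}+6$, we get
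\begin{equation}\label{eq:film}
|O\setminus E|\le\cL\big(O,\{0\le\sd\le\delta'\}\big).
\end{equation}
The right-hand side does not depend on $E$ and tends to zero with $\delta'$.

\smallskip\noindent
3. {\it Covering}: Finitely many of the open sets $\{\psi>\vp\}$ cover a compact subset of $\{|x|<1\}$ that has at least $\frac9{10}$ of its measure. For small $h$, the corresponding sets $O$ cover $\frac9{10}$ of $\cZ_h$. We fix such an $h<\delta/2$. We then choose $\delta'<h$ so small that the bounds \eqref{eq:film} add up to less than $\frac1{10}|\cZ_h|$.
\end{proof}

\begin{theorem}[infinite perimeter in a $C^{1,s}$ domain]\label{T:example}
Let $n\ge2$ and $s\in(0,1)$. There is a sequence $\delta_k\downarrow0$ with the following property. If $E$ is $s$-minimal in $\Omega$ and coincides in $\cZ\setminus\Omega$ with
\[
E_0:=\bigcup_{k\text{ even}}\{\delta_{k+1}<\sd<\delta_k\},
\]
then $\Per(E;\Omega)=\infty$.
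\end{theorem}
\begin{proof}
Let $\delta_0:=\frac12$, and let $\delta_{k+1}<h_k<\delta_k/2$ be given by Lemma \ref{L:film} (formation of a film) for $\delta=\delta_k$. We apply that lemma to $E$ for even $k$ and to $E^c$ for odd $k$. The function $F(h):=|E\cap\cZ_h|/|\cZ_h|$ then satisfies $|F(h_{k+1})-F(h_k)|\ge\frac35$ for all $k$. On the other hand,
\[
F(h)=\int_0^1\fint_{|x|<1}\chi_E\big(x,\vp(x)+\theta h\big)\,dx\,d\theta .
\]
By slicing, the total variation of $F$ on $(0,1)$ is at most $C\Per(E;\Omega)$. Hence this perimeter is infinite.
\end{proof}

\begin{remark}[linear growth]
Keep only the first $k$ layers of $E_0$, intersected with $\cZ$. The resulting datum has perimeter $\lesssim k$, and the same proof gives $\Per(E;\Omega)\gtrsim k-1$. The linear dependence on the datum in \eqref{eq:main-lip} is thus optimal.
\end{remark}

\section{Nonlocal minimal graphs}\label{S:graphs}
We finally apply our estimates to the setting of \cite{BLN19,BLN20}, where the order $s$ is denoted by $2s$. Let $\omega\subset\R^{n-1}$ be a bounded Lipschitz domain, and let $g\in L^\infty(\omega^c)$ have bounded support. The \emph{nonlocal minimal graph} with datum $g$ is the function $u$ that equals $g$ in $\omega^c$, satisfies $\|u\|_{L^\infty}\le\|g\|_{L^\infty}$, and whose subgraph is $s$-minimal in $\omega\times(-T,T)$ for every $T>0$; see \cite[Section 2]{BLN19} and \cite{CL}. It is smooth in $\omega$ \cite{CC}.

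\begin{corollary}[$BV$ regularity of graphs]\label{C:graphs}
Let $\Lambda\subset\R^{n-1}$ be a bounded open set containing $\overline\omega$. The constants below depend only on $n$, $s$, $\omega$, $\Lambda$ and $\|g\|_{L^\infty}$.
\begin{enumerate}
\item[(i)] We have $u\in BV(\Lambda)$ if and only if $g\in BV(\Lambda\setminus\overline\omega)$, and
\[
|Du|(\Lambda)\lesssim1+|Dg|(\Lambda\setminus\overline\omega).
\]
\item[(ii)] If $\omega$ is of class $C^{1,\alpha}$ with $\alpha>s$, or is a polyhedron, or is convex, then $\|u\|_{W^{1,1}(\omega)}\lesssim1$ with no further assumption on $g$.
\item[(iii)] If $n\ge3$, there are a $C^{1,s}$ domain $\omega$ and a bounded datum $g$ such that $u\notin BV(\omega)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $E$ be the subgraph of $u$, $T:=\|g\|_{L^\infty}+1$ and $\Omega:=\omega\times(-T,T)$. For every bounded open set $O\subset\R^{n-1}$,
\[
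|Du|(O)\le\Per(E;O\times\R)\le|O|+|Du|(O),
\]
and all this perimeter lies in $\{|t|\le T-1\}$. Theorem \ref{T:global} (global perimeter bounds), applied with $\Lambda\times\R$, gives the bound in (i) for $|Du|(\omega)$. The jump across $\partial\omega$ adds at most $2\|g\|_{L^\infty}\cH^{n-2}(\partial\omega)$. The converse implication follows by restriction.

If $\omega$ is convex or a polyhedron, so is $\Omega$, and (ii) follows from the same theorem. If $\omega$ is $C^{1,\alpha}$, we cover $\overline\omega\times[1-T,T-1]$ by finitely many balls and use \eqref{eq:scaled} and the interior estimate.

For (iii), note that $\sd$ and $E_0$ in Section \ref{S:optimality} do not depend on $x_2$. We take $x_2+2$ as the vertical variable, so that $\cZ$ lies between the heights $0$ and $4$. In the remaining variables, we choose a bounded $C^{1,s}$ domain $\omega$ that coincides with $\{\sd<0\}$ in the projection of $\cZ$. We let $g=4$ on the projection of $E_0\cap\cZ$, and $g=0$ elsewhere. Then $E$ coincides with $E_0$ in $\cZ\setminus\Omega$, and Theorem \ref{T:example} shows that $|Du|(\omega)=\infty$.
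\end{proof}

\end{document}
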